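\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\LUC}{\mathsf{LUC}}
\newcommand{\Ub}{\mathsf{U_b}}
\newcommand{\BLip}{\mathsf{BLip_b}}
\newcommand{\UMeas}{\mathbf{M}_{\mathsf u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\CBP}{\Lambda^{\mathsf{CBP}}}
\newcommand{\Bor}{\Lambda^{\mathsf{B}}}
\newcommand{\Ury}{\mathbb{U}}
\newcommand{\Gur}{\mathbb{G}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\Hom}{\mathsf{Homeo}_+[0,1]}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\qed}{\hfill $\Box$\vspace{3mm}}

\title{Borel invariant means and measurable centres}
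\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-compact Polish group can have an invariant mean that is multiplicative
and Borel measurable. Examples are the isometry groups of the Urysohn sphere
and of the Gurarij space, and the group of increasing homeomorphisms of the
interval. Every Polish group embeds in an example, and every abelian one in an
abelian example. Thus the measurable centre of a convolution semigroup can be
larger than the topological centre, and can even contain a right zero.
\end{abstract}


\section{Overview}

Let $G$ be a topological group, and $\LUC(G)$ the space of bounded functions
on $G$ that are uniformly continuous for the right uniformity. Convolution
$\star$ makes $\LUC(G)^\ast$ a semigroup. Its \emph{topological centre}
consists of those $\mm$ for which $\nn\mapsto\mm\star\nn$ is weak$^\ast$
continuous. These are the finite Radon measures when $G$ is locally
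compact~\cite{Lau}, and the uniform measures when $G$ is Polish~\cite{FN}.
Extending a theorem of Glasner~\cite{Glasner}, Pachl~\cite{Pachl11} proved that
for locally compact $G$ one gets the same centre on replacing continuity by
measurability. He asked whether the measurable centre is the space of uniform
measures for every topological group.

We show that it is not, and that the measurable centre may even meet the
minimal ideal of the greatest ambit. Theorem~\ref{th:main} gives non-trivial
Polish groups with a mean that is at once \emph{left-invariant, multiplicative
and Borel}. They include a universal Polish group and many abelian groups.
For comparison, no invariant mean on the integers is Borel, and ZFC does not
prove that there is a universally measurable one~\cite{Larson}.

All our means come from one formula, a limit of values of two-person games of
finite length. It yields a natural measurable retraction of every compact flow
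of these groups onto its set of fixed points. It also shows that the
stabilizing value in Gowers' theorem on $c_0$~\cite{Gowers} can be chosen by a
Borel algebra homomorphism. For the homeomorphism group of the interval we
determine all measurable multiplicative invariant means.

The closest earlier result on measurability is that of
Schachermayer~\cite{Sch}. He found a functional on $\LUC(c_0)$ that is not a
measure although it has the Baire property on the unit ball of bounded
Lipschitz functions. That property is too weak to put it in the measurable
centre. Groups with a multiplicative invariant mean, measurable or not, are
called extremely amenable. The three classical groups in
Theorem~\ref{th:main} were known to be extremely amenable, by work of
Pestov~\cite{Pestov98,Pestov02} and of Barto\v sov\'a, L\'opez-Abad, Lupini and
Mbombo~\cite{BLLM}. Abelian examples go back to Herer and
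Christensen~\cite{HC}, and Banaszczyk~\cite{Ban} obtained some as quotients of
normed spaces by discrete subgroups, a device we borrow. What is new here is
that the mean is Borel. Its construction uses no ultrafilter, Ramsey theorem or
concentration of measure.

The construction was suggested by Kalton's argument on interlacing
sequences~\cite{Kalton}, which we combine with strategy stealing. Sequences of
slowly varying amplitude are used in~\cite{Gowers} and~\cite{BRHK}, and
isometric embeddings are coded by sequences of functionals in~\cite{BLLM}.


\section{Preliminaries}

Functions and Banach spaces are real, except in unitary representations.
For a pseudometric space $X$, let $\Ub(X)$ be the algebra of bounded uniformly
continuous functions on $X$. A \emph{character} is a unital multiplicative
linear functional. We call a functional on $\Ub(X)$ \emph{Borel} if it is
measurable for the $\sigma$-algebra generated by the evaluations
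$f\mapsto f(x)$, $x\in X$. It is then a Borel function for the topology of
pointwise convergence.

Let $G$ be a Polish group. Then $\LUC(G)=\Ub(G,\Delta)$ for every compatible
right-invariant metric $\Delta$. The characters of $\LUC(G)$ form the
\emph{greatest ambit} $G^\LUC$, which is the weak$^\ast$ closure of $G$ in
$\LUC(G)^\ast$. Put ${}_xf(y)=f(xy)$. Convolution is given by
\[
\mm\star\nn(f)=\mm\bigl(x\mapsto \nn({}_xf)\bigr).
\]
A functional $\mm$ is \emph{invariant} if $\mm({}_xf)=\mm(f)$ for all $x$ and
$f$. For a continuous right-invariant pseudometric $\Delta$, let
$\BLip(\Delta)$ be the set of $1$-Lipschitz functions from $(G,\Delta)$ to
$[-1,1]$, with the pointwise topology. The space $\UMeas(G)$ of \emph{uniform
measures} consists of the elements of $\LUC(G)^\ast$ that are continuous on
every $\BLip(\Delta)$.

Following~\cite{Pachl11}, a real function on a topological space $S$ is
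\emph{CBP measurable} if its composition with each continuous map from a compact
space to $S$ has the Baire property. Let
$G^\LUC\subseteq S\subseteq\LUC(G)^\ast$. We write
\[
\Lambda(S)\subseteq\Bor(S)\subseteq\CBP(S)
\]
for the sets of those $\mm\in S$ for which all the functions
$\nn\mapsto\mm\star\nn(f)$, $f\in\LUC(G)$, are respectively continuous, Borel
and CBP measurable on $S$ with the weak$^\ast$ topology. Pachl's
question~\cite[\S4]{Pachl11} is whether $\CBP(\LUC(G)^\ast)=\UMeas(G)$ always
holds.

\begin{fact}\label{f:centre}
Let $G$ be a Polish group and $G^\LUC\subseteq S\subseteq\LUC(G)^\ast$. Then
$\Lambda(S)=S\cap\UMeas(G)$, and every element of $\CBP(S)$ is CBP measurable
on every $\BLip(\Delta)$.
\end{fact}

This is trivial for compact groups. All other Polish groups are
ambitable~\cite{Pachl09}. For ambitable groups the first assertion is proved
in~\cite[\S5]{Pachl09}, and the second in the course of proving Theorem~3.1
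in~\cite{Pachl11}.

\begin{fact}[{\cite[Lemma~2.7]{Pachl11}}, after~\cite{CP}]\label{f:sum}
Let $\mm\in\LUC(G)^\ast$ be CBP measurable on every $\BLip(\Delta)$. If
$(\varphi_n)_n$ is a right uniformly continuous map from $G$ to the unit ball of
$\ell_1$, then $\mm(\sum_n\varphi_n)=\sum_n\mm(\varphi_n)$.
\end{fact}

Let $\Ury$ be the Urysohn space of diameter $1$ and $\Gur$ the Gurarij Banach
space. The group $\Iso(\Ury)$ of surjective isometries and the group
$\Iso(\Gur)$ of surjective linear isometries have the topology of pointwise
convergence. The group $\Hom$ of increasing homeomorphisms has the sup metric,
which is right-invariant.

\begin{fact}[see~\cite{Usp}]\label{f:ury}
Every separable metric space of diameter at most $1$ embeds isometrically in
$\Ury$. Every isometry between finite subsets of $\Ury$ extends to an element
of $\Iso(\Ury)$. Every Polish group is isomorphic to a closed subgroup of
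$\Iso(\Ury)$.
\end{fact}

\begin{fact}[see~\cite{KS}]\label{f:gur}
Every separable Banach space has a linear isometric embedding in $\Gur$. Every
linear isometric embedding of $\Gur$ in itself is a pointwise limit of elements
of $\Iso(\Gur)$.
\end{fact}


\section{A game on words}

An \emph{alphabet} is a separable metric space $(K,d)$ with an increasing family
of subsets $K_t$, $0\le t\le1$, such that $K_0$ is a singleton $\{o\}$, $K_1=K$,
and the following holds.
\begin{quote}
For every $\delta>0$ there is $\eta(\delta)\in(0,1)$ such that, whenever
$\abs{s-t}\le\eta(\delta)$, each point of $K_s$ is within $\delta$ of a point of
$K_t$.
\end{quote}
Let $W$ be the set of finite words over $K$, including the empty word. To
measure the distance between two words, pad both with infinitely many letters
$o$ and take the sup distance. This makes $W$ a pseudometric space.

A \emph{symmetry} of the alphabet is a uniformly continuous map
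$\gamma\colon K\to K$ such that, for some $\theta\in\Hom$, we have
$\gamma(K_t)=K_{\theta(t)}$ for all $t$. It acts on $W$ letter by letter.

Let $h(s)=\min(s,2-s)$ for $0\le s\le2$. With a partition
$\tau=(0=s_0<s_1<\dots<s_N=2)$ of mesh $\abs\tau$ we associate a game of perfect
information. For $i=0,\dots,N$ in turn, a word $w_i$ over $K_{h(s_i)}$ is
chosen, by the player Max if $i$ is even and by the player Min if $i$ is odd.
The word may have any finite length. The \emph{outcome} is the concatenation
$w_0w_1\cdots w_N$. The value of the game with payoff $f\in\Ub(W)$ is
\[
v_\tau(f)=\sup_{w_0}\,\inf_{w_1}\,\sup_{w_2}\cdots\, f(w_0w_1\cdots w_N).
\]

\begin{theorem}\label{th:game}
For every $f\in\Ub(W)$ the limit $\ww(f)=\lim_{\abs\tau\to0}v_\tau(f)$ exists.
The functional $\ww$ has the following properties.
\begin{itemize}
\item[(i)] Given $f_1,\dots,f_k\in\Ub(W)$ and $\eps>0$, there is a word $a$
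such that for all words $u_1,\dots,u_k$ there is a word $b$ with
\[
\abs{f_j(a\,u_j\,b)-\ww(f_j)}<\eps\qquad(j=1,\dots,k).
\]
\item[(ii)] $\ww$ is a Borel character of $\Ub(W)$.
\item[(iii)] $\ww(f\circ\gamma)=\ww(f)$ for every symmetry $\gamma$.
\end{itemize}
\end{theorem}

The reason is that any finite number of strategies, for either player and for
different partitions, can be followed at once with a small error. The error
does not depend on their number. We first make this precise.

In a \emph{run}, a clock moves from $0$ to $2$, and at finitely many times $s$
a word over $K_{h(s)}$ is appended to an initially empty word. Several words may
be appended, one after another, at the same time.

Fix $\delta>0$, a partition $\tau$ with $\abs\tau\le\eta(\delta)$, and a
strategy $\sigma$ for one of the players. We say that $\sigma$ \emph{takes part}
in a run if, for each turn $i$ of its player, a word $w_i$ is appended at time
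$s_i$ by the following rule.
\begin{itemize}
\item If $i=0$, then $w_0$ is the opening move of $\sigma$. Only the letter $o$
can be written at time $0$, so we may regard $w_0$ as standing at the very
beginning of the word.
\item If $i\ge1$, consider the letters that follow $w_{i-2}$, or all the letters
written so far if $i=1$. They were written at times within $\abs\tau$ of
$s_{i-1}$. For each of them choose, in some fixed way, a letter of
$K_{h(s_{i-1})}$ within distance $\delta$. Present the resulting word to
$\sigma$ as the opponent's move $w_{i-1}$, and let $w_i$ be the reply. The
letters already written in the run are not changed.
\end{itemize}
There is no further restriction on the other letters of the run. Hence any
finite set of strategies can take part in one run, with moves that are due at
the same time made in a fixed order.

\begin{lemma}\label{l:run}
If $\sigma$ takes part in a run, then the final word is within $\delta$ of the
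outcome of a play in which $\sigma$ is followed.
\end{lemma}

\pf
The rule produces a play $w_0,\dots,w_N$ that follows $\sigma$, where we take
$w_N$ to be empty if the last turn is the opponent's. Up to the end of the last
move of $\sigma$, the outcome and the word of the run have the same length and
agree letter by letter within $\delta$. Every later letter of the run is written
at a time $s\ge s_{N-1}$. Then $h(s)\le\eta(\delta)$, so the letter is within
$\delta$ of $o$.
\qed

\noindent\textbf{Proof of Theorem~\ref{th:game}}.
Let $f\in\Ub(W)$ and $\eps>0$. Choose $\delta$ so that the values of $f$ at
words within distance $\delta$ differ by at most $\eps$. Let $\tau$ and $\tau'$
have mesh at most $\eta(\delta)$. Max has a strategy for $\tau$ that ensures
$f\ge v_\tau(f)-\eps$, and Min has a strategy for $\tau'$ that ensures
$f\le v_{\tau'}(f)+\eps$. By Lemma~\ref{l:run}, the final word $w$ of any run in
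which both take part satisfies
\[
v_\tau(f)-2\eps\le f(w)\le v_{\tau'}(f)+2\eps .
\]
Exchanging $\tau$ and $\tau'$ gives $\abs{v_\tau(f)-v_{\tau'}(f)}\le4\eps$.
So $\ww(f)$ exists, and $\abs{f(w)-\ww(f)}\le6\eps$.

Consequently, for every $f$ and $\eps$ there is a pair of strategies such that
each run in which both take part ends in a word $w$ with
$\abs{f(w)-\ww(f)}<\eps$. Call such a pair a \emph{team} for $(f,\eps)$.

(i) Conduct $k$ runs with a common clock. A team for $(f_j,\eps)$ takes part in
the $j$th run, and whatever it appends there is also appended in the other runs.
When all the moves due at times $s\le1$ have been made, all the runs have
produced the same word $a$. Now, still at time $1$, append $u_j$ in the $j$th
run only. This is allowed because $K_1=K$. Then continue as before. All the runs
receive the same further letters, and these form the required word $b$.

(ii) By (i) with empty words $u_j$, the functional $\ww$ is a pointwise limit of
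evaluations. Hence it is a character.

If two positions at the same turn have equal length and are within $\delta$ of
each other, then so are their extensions by any common word. Therefore the
value of the remaining game is continuous on positions of a given length. It
follows that each supremum and infimum in $v_\tau(f)$ may be restricted to words
over a fixed countable dense subset of $K_{h(s_i)}$. Thus $v_\tau$ is Borel, and
$\ww$ is the limit of a sequence of such functionals.

(iii) Let $\gamma(K_t)=K_{\theta(t)}$. Extend $\theta$ to $[0,2]$ by
$\theta(2-s)=2-\theta(s)$, so that $h\circ\theta=\theta\circ h$. The map
$\gamma$ preserves concatenation, and it maps the words over $K_{h(s)}$ onto the
words over $K_{h(\theta(s))}$. Hence
$v_\tau(f\circ\gamma)=v_{\theta(\tau)}(f)$. Finally,
$\abs{\theta(\tau)}\to0$ as $\abs\tau\to0$.
\qed

The next lemma transfers $\ww$ to a group.

\begin{lemma}\label{l:transfer}
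Let $G$ be a Polish group with a compatible right-invariant metric, and let
$(E,D)$ be a metric space containing $G$ isometrically. Let
$\Phi\colon W\to E$ be uniformly continuous, put
$\rho(w)=\min(1,D(\Phi(w),G))$, and assume that $\ww(\rho)=0$. Then
\[
\mm(g|_G)=\ww(g\circ\Phi),\qquad g\in\Ub(E),
\]
defines a Borel character $\mm$ of $\LUC(G)$.

Assume also that for each $x\in G$ the map $y\mapsto xy$ has a uniformly
continuous extension $\lambda_x\colon E\to E$ such that
$\lambda_x\circ\Phi=\Phi\circ\gamma_x$ for some symmetry $\gamma_x$. Then $\mm$
is invariant.
\end{lemma}

\pf
By Kat\v etov's extension theorem, every $f\in\LUC(G)$ is the restriction of
some $g\in\Ub(E)$. If $g|_G=0$, then for every $\eps>0$ there is $C$ with
$\abs{g\circ\Phi}\le\eps+C\rho$, and so $\ww(g\circ\Phi)=0$. Thus $\mm$ is a
well-defined character.

Let $G_0$ be a countable dense subset of $G$. For $f\in\LUC(G)$ and $y\in E$ put
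\[
f_n(y)=\min\Bigl(\sup_{x\in G_0}f(x),\ \inf_{x\in G_0}\bigl(f(x)+nD(x,y)\bigr)\Bigr).
\]
Then $f_n\in\Ub(E)$ and $f_n|_G\to f$ uniformly, so
$\mm(f)=\lim_n\ww(f_n\circ\Phi)$. For fixed $n$ and $y$, the functional
$f\mapsto f_n(y)$ is Borel. Since $\ww$ is Borel, so is $\mm$.

Finally, if $g$ extends $f$, then $g\circ\lambda_x$ extends ${}_xf$. By
Theorem~\ref{th:game}(iii),
$\mm({}_xf)=\ww(g\circ\Phi\circ\gamma_x)=\mm(f)$.
\qed


\section{Invariant means in measurable centres}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
For each of the following Polish groups $G$ there is a Borel invariant character
of $\LUC(G)$:
\begin{itemize}
\item[(a)] $\Iso(\Ury)$;
\item[(b)] $\Iso(\Gur)$;
\item[(c)] $\Hom$;
\item[(d)] $(A\times c_0)/\Gamma$, where $A$ is any abelian Polish group and
$\Gamma$ is a suitable discrete subgroup of $A\times c_0$. This group is
non-trivial and contains $A$ as a closed subgroup.
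\end{itemize}
\end{theorem}

\pf
(a) Let $z_1,z_2,\dots$ be dense in $\Ury$. Let $E$ be the set of $1$-Lipschitz
maps $\Ury\to\Ury$, with the metric
\[
D(T,T')=\sum_i2^{-i}d(Tz_i,T'z_i).
\]
It induces the uniformity of pointwise convergence. Embed $G$ in $E$ by
$x\mapsto x^{-1}$. The induced metric on $G$ is compatible and right-invariant,
and left translation by $x$ extends to the uniformly continuous map
$\lambda_x(T)=T\circ x^{-1}$.

Let $K$ be the set of $1$-Lipschitz functions $\Ury\to[0,1]$, with the metric
$\sum_i2^{-i}\abs{\varphi(z_i)-\varphi'(z_i)}$. With $K_t=tK$ it is an alphabet,
and $\gamma_x(\varphi)=\varphi\circ x^{-1}$ is a symmetry. By Fact~\ref{f:ury}
there is an isometric embedding $J$ of $\{y\in c_0\mid 0\le y\le1\}$ in $\Ury$.
Define
\[
\Phi(\varphi_1\cdots\varphi_l)(z)=J\bigl(\varphi_1(z),\dots,\varphi_l(z),0,0,\dots\bigr).
\]
Then $\lambda_x\circ\Phi=\Phi\circ\gamma_x$. Words within distance $\delta$ have
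images within distance $\sum_i\min(2^{-i},\delta)$, so $\Phi$ is uniformly
continuous.

Let $u$ be the word with letters $d(\cdot,z_1),\dots,d(\cdot,z_n)$. For all
words $a$ and $b$, the map $\Phi(aub)$ is isometric on $\{z_1,\dots,z_n\}$. So it
agrees there with a surjective isometry, and $\rho(aub)\le2^{-n}$. By
Theorem~\ref{th:game}(i), $\ww(\rho)\le2^{-n}$ for every $n$. Now apply
Lemma~\ref{l:transfer}.

(b) Let $z_1,z_2,\dots$ be dense in the unit ball of $\Gur$. Let $E=K$ be the
set of linear contractions of $\Gur$, with the metric
$\sum_i2^{-i}\norm{Tz_i-T'z_i}$, and let $K_t=tK$. Embed $G$ in $E$ by
$x\mapsto x^{-1}$, and put $\lambda_x(T)=\gamma_x(T)=T\circ x^{-1}$. By
Fact~\ref{f:gur} there is a linear isometric embedding $J$ of $c_0(\Gur)$ in
$\Gur$. Define
\[
\Phi(T_1\cdots T_l)(z)=J(T_1z,\dots,T_lz,0,0,\dots),
\]
where $T_1\cdots T_l$ denotes a word. As in (a), $\Phi$ is uniformly continuous
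and $\lambda_x\circ\Phi=\Phi\circ\gamma_x$. If some letter of $w$ is the
identity operator, then $\Phi(w)$ is an isometric embedding, and $\rho(w)=0$ by
Fact~\ref{f:gur}. So $\ww(\rho)=0$ by Theorem~\ref{th:game}(i), and
Lemma~\ref{l:transfer} applies.

(c) Let $E$ be the set of all functions $[0,1]\to[0,1]$ with the sup metric, and
let $\lambda_x(y)=x\circ y$. Take $K=[0,1]$ and $K_t=[0,t]$. Each $x\in G$ is
itself a symmetry $\gamma_x$. Fix a sequence $1=r_1>r_2>\cdots$ in $(0,1]$.
Write $w(k)$ for the $k$th letter of the word $w$ padded with zeros, and define
\[
\Phi(w)(r)=\max\{w(k)\mid r_k\le r\},\qquad\max\emptyset=0 .
\]
Then $\Phi$ is $1$-Lipschitz and $\lambda_x\circ\Phi=\Phi\circ\gamma_x$.

In the game for a partition of mesh $\eta<1/2$, let Min play the one-letter word
$h(s_i)$ at each of his turns. Let $w$ be the outcome, of length $l$, and put
$M_k=\max_{j\ge k}w(j)=\Phi(w)(r_k)$. Every letter $w(k)$ is either at most
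$\eta$ or is followed by a letter of Min that is at least $w(k)-2\eta$. Hence
$M_k-M_{k+1}\le2\eta$ for all $k$. Also $M_1\ge1-2\eta$, because Min has a turn
at a time within $2\eta$ of $1$.

Consider the piecewise linear function through $(0,0)$, $(1,1)$ and the points
$(r_k,M_k)$, $2\le k\le l+1$. It is within $4\eta$ of $\Phi(w)$. It is a
continuous nondecreasing surjection, so it lies in the closure of $G$.
Therefore $0\le v_\tau(\rho)\le4\eta$, and $\ww(\rho)=0$. Apply
Lemma~\ref{l:transfer}.

(d) Regard $c_0$, with its unit vectors $e_k$, as a subgroup of $A\times c_0$.
Let $Y\ni0$ be a countable dense subset of $A\times c_0$ whose elements have
finitely supported second coordinates. Choose $y_1,y_2,\dots\in Y$ so that the
second coordinate of $y_k$ is supported in $\{1,\dots,k-1\}$ and each element of
$Y$ occurs infinitely often. Let $\Gamma$ be generated by the elements
$e_k-y_k$.

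If $n_1,\dots,n_l$ are integers and $n_l\ne0$, then the $c_0$-component of
$\sum_{k\le l}n_k(e_k-y_k)$ has $l$th entry $n_l$, and so has norm at least $1$.
Hence $\Gamma$ is discrete and $G=(A\times c_0)/\Gamma$ is Polish. The quotient
map is open, and it is injective on the open set
$A\times\{z\mid\norm z<1/2\}$. So $G$ is non-trivial and contains $A$ as a
topological subgroup, which is closed because it is Polish.

Take $K=[-1,1]$ and $K_t=[-t,t]$, and regard words as elements of $c_0$. Let
$E=G$ with an invariant metric, and let $\Phi$ be the quotient map. Here
$\rho=0$, so the first part of Lemma~\ref{l:transfer} gives a Borel character
$\mm$.

Let $f\in\LUC(G)$, and let $x\in G$ be the image of some $y\in Y$. Apply
Theorem~\ref{th:game}(i) to $f_1=f\circ\Phi$, $f_2={}_xf\circ\Phi$ and $\eps$,
obtaining a word $a$. Choose $k$ greater than the length of $a$ with $y_k=y$.
Let $u_1=0\cdots01$ and $u_2=0\cdots00$ be such that $au_1$ and $au_2$ have
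length $k$. Since $e_k-y\in\Gamma$, for every word $b$ we have
\[
\Phi(au_1b)=x+\Phi(au_2b),\quad\text{and hence}\quad f_1(au_1b)=f_2(au_2b).
\]
Thus $\abs{\mm(f)-\mm({}_xf)}<2\eps$, and so $\mm({}_xf)=\mm(f)$. These $x$ are
dense in $G$, and $x\mapsto{}_xf$ is norm continuous. Therefore $\mm$ is
invariant.
\qed

The first corollary answers Pachl's question.

\begin{corollary}\label{c:centre}
Let $G$ be one of the groups in Theorem~\ref{th:main}, and $\mm$ a Borel
invariant character. Then $\nn\star\mm=\mm$ for all $\nn\in G^\LUC$, and
\[
\mm\in\Bor(S)\setminus\Lambda(S)
\quad\text{whenever}\quad G^\LUC\subseteq S\subseteq\LUC(G)^\ast .
\]
In particular, $\CBP(\LUC(G)^\ast)\ne\UMeas(G)$.
\end{corollary}

\pf
Invariance gives $\nn\star\mm=\nn(1)\,\mm$. For fixed $f$ and $x$, the function
$\nn\mapsto\nn({}_xf)$ is weak$^\ast$ continuous. Since $\mm$ is measurable for
the $\sigma$-algebra generated by evaluations, $\nn\mapsto\mm\star\nn(f)$ is
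Borel.

By Fact~\ref{f:centre}, it remains to show that $\mm\notin\UMeas(G)$. Suppose
otherwise. Let $\Delta\le1$ be a compatible right-invariant metric, and let
$x_1,x_2,\dots$ be dense in $G$. The functions
$\min_{i\le n}\Delta(\cdot,x_i)$ tend to $0$ in $\BLip(\Delta)$, and characters
preserve finite minima. So for each $\eps>0$ some $f=\Delta(\cdot,x_i)$ has
$\mm(f)<\eps$. For all $x,y\in G$,
\[
\Delta(x,e)=\Delta(xy,y)\le{}_xf(y)+f(y).
\]
Applying $\mm$ in the variable $y$ gives $\Delta(x,e)<2\eps$. Hence $G$ is
trivial, a contradiction.
\qed

Borel functions are universally measurable, so the universally
Radon-measurable centre of~\cite[\S4]{Pachl11} also differs from the topological
centre for these groups. Fact~\ref{f:ury} and parts (a) and (d) of the theorem
give the next corollary.

\begin{corollary}
Every Polish group is a closed subgroup of a Polish group $G$ such that
$\Bor(G^\LUC)\setminus\Lambda(G^\LUC)$ contains a right zero of $G^\LUC$. If the
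given group is abelian, then $G$ can be taken abelian.
\end{corollary}

A \emph{$G$-flow} is a compact Hausdorff space with a jointly continuous action
of $G$.

\begin{corollary}
Let $G$ be one of the groups in Theorem~\ref{th:main}. Every $G$-flow $X$ has a
retraction $P_X$ onto its set of fixed points that is measurable for the
$\sigma$-algebra generated by $C(X)$. These retractions commute with all
continuous equivariant maps between flows.
\end{corollary}

\pf
For $\xi\in X$, the functional $\phi\mapsto\mm(x\mapsto\phi(x\xi))$ is a
character of $C(X)$, and so is the evaluation at a point $P_X(\xi)$. This point
is fixed because $\mm$ is invariant, and it equals $\xi$ if $\xi$ is fixed. Each
$\phi\circ P_X$ is measurable because $\mm$ is Borel. The last assertion is
immediate from the formula.
\qed


\section{Non-existence and uniqueness}

Having a measurable invariant mean is much more restrictive than being
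extremely amenable. Fact~\ref{f:sum} gives the following obstruction.

\begin{theorem}\label{th:unitary}
Let $G$ be a Polish group such that $\CBP(\LUC(G)^\ast)$ contains an invariant
mean $\mm$. Then every continuous unitary representation of $G$ is a direct sum
of finite-dimensional ones.
\end{theorem}

\pf
Otherwise there is a representation $\pi$ on a non-zero separable Hilbert space
with no non-zero finite-dimensional invariant subspace. Let $(e_n)_n$ be an
orthonormal basis and $v$ a unit vector, and put
$\varphi_n(x)=\abs{\langle\pi(x)^{-1}v,e_n\rangle}^2$. Facts~\ref{f:centre}
and~\ref{f:sum} give $\sum_n\mm(\varphi_n)=1$.

Let $T_n$ be the weak operator average, with respect to $\mm$, of the rank-one
projections onto $\pi(x)e_n$. It is positive and has trace at most $1$, so it is
compact. It commutes with $\pi$, so it is zero. Hence
$\mm(\varphi_n)=\langle T_nv,v\rangle=0$ for all $n$, a contradiction.
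\qed

This excludes the unitary group of $\ell_2$ and the automorphism group of
$(\mathbb Q,<)$, although both are extremely amenable.

For $\Hom$, the game accounts for all measurable invariant characters. Let
$\mathcal I$ be the family of intervals $(t,1]$ with $0\le t<1$ and $[t,1]$ with
$0<t\le1$. For $\mm\in G^\LUC$ put $F_\mm(r)=\mm(x\mapsto x(r))$.

\begin{theorem}
Let $G=\Hom$. The map $\mm\mapsto F_\mm$ is a bijection from the set of
invariant elements of $\CBP(G^\LUC)$ onto the set of indicator functions of
intervals in $\mathcal I$. All these elements are Borel.
\end{theorem}

\pf
The function $F_\mm$ is nondecreasing and fixes $0$ and $1$. If $\mm$ is an
invariant character, then each value of $F_\mm$ is fixed by $G$, and so is $0$
or $1$. Thus $F_\mm$ is the indicator of some $I\in\mathcal I$. Conjugation by
$r\mapsto1-r$ is an isometric automorphism of $G$ that exchanges the two kinds
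of interval. So it is enough to treat $I=(t,1]$.

For existence, take $r_k\downarrow t$ in the proof of Theorem~\ref{th:main}(c).
If $r\le t$, then $\Phi(w)(r)=0$ for all $w$. If $r\ge r_k$ and $u$ consists of
$k$ ones, then $\Phi(aub)(r)=1$ for all $a$ and $b$. By
Theorem~\ref{th:game}(i), $F_\mm$ is the indicator of $I$.

For uniqueness, let $\mm\in\CBP(G^\LUC)$ be such that $F_\mm$ is the indicator
of $I$. Let $\Delta$ be the sup metric. For a set $Q=\{q_1>q_2>\cdots\}$ in
$(t,1)$ with $q_n\to t$, put
\[
\omega_Q(x)=\sup_n\bigl(x(q_n)-x(q_{n+1})\bigr).
\]
We claim that $\mm(\omega_Q)=0$. Suppose that $\mm(\omega_Q)>2/N$ for an integer
$N\ge1$. Then for some $i\in\{0,\dots,N-1\}$ the point $\mm$ is in the closure
of $\bigcup_nA_n$, where
\[
A_n=\{x\in G\mid x(q_{n+1})\le i/N\ \text{ and }\ x(q_n)\ge(i+1)/N\}.
\]
If $n<n'$, evaluation at $q_{n+1}$ shows that $\Delta(A_n,A_{n'})\ge1/N$. So the
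functions $\varphi_n=\max(0,1-2N\Delta(\cdot,A_n))$, taken to be $0$ when $A_n$
is empty, are non-zero on disjoint sets. They define a Lipschitz map to the unit
ball of $\ell_1$, and $\mm(\sum_n\varphi_n)=1$. On the other hand,
$\varphi_n(x)=0$ whenever $x(q_{n+1})>1-1/(2N)$. Since $F_\mm(q_{n+1})=1$, we get
$\mm(\varphi_n)=0$ for all $n$. This contradicts Facts~\ref{f:centre}
and~\ref{f:sum}, and proves the claim.

Now let $f\in\BLip(\Delta)$ and $N\ge2$. For $P=\{p_1<\dots<p_{N-1}\}$ in
$(0,1)$, let $x_P\in G$ interpolate linearly the values $x_P(p_i)=i/N$. By
Ramsey's theorem there are a set $Q$ as above and a number $c$, both independent
of $\mm$, such that $\abs{f(x_P)-c}\le1/N$ for all such $P\subseteq Q$.

By the claim, $\mm$ is in the closure of the set of those $x\in G$ for which
\[
x(t)<1/N,\qquad x(q_1)>1-1/N,\qquad\omega_Q(x)<1/N .
\]
For such $x$ and $1\le i<N$, let $p_i$ be the least element of $Q$ with
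$x(p_i)\ge i/N$. Then $x(p_i)<(i+1)/N$. So the $p_i$ increase strictly,
$\Delta(x,x_P)\le2/N$, and $\abs{f(x)-c}\le3/N$. Hence
$\abs{\mm(f)-c}\le3/N$. As $N$ is arbitrary, $I$ determines $\mm$ on
$\BLip(\Delta)$, whose linear span is dense in $\LUC(G)$.
\qed


\section{Variations and open problems}

Gowers~\cite{Gowers} proved that a uniformly continuous function on the unit
sphere of $c_0$ is nearly constant on the unit sphere of some
infinite-dimensional subspace. In general the constant depends on the subspace.
The game gives another proof, with a canonical constant. Take $K=[-1,1]$ and
$K_t=[-t,t]$, and regard words as points of the unit ball $B$ of $c_0$. Then
$\ww$ is a Borel character of $\Ub(B)$.

\begin{theorem}
For every $f\in\Ub(B)$ and $\eps>0$ there is an infinite-dimensional block
subspace of $c_0$ on whose unit sphere $\abs{f-\ww(f)}\le\eps$.
\end{theorem}

\pf
Fix a team for $(f,\eps/2)$. Let $R_s$ be the set of words produced by runs in
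which the team takes part and which are stopped at time $s$, after all the moves
due by then. Thus $\abs{f-\ww(f)}<\eps/2$ on $R_2$. Choose $n$ so that $f$
varies by at most $\eps/2$ over distances at most $1/n$, and let
$C=\{i/n\mid -n\le i\le n\}$.

Take $x_0\in R_0$, which is a word of zeros. We choose words $x_1,x_2,\dots$,
each containing the letter $1$, with the following property. If
$c_1,\dots,c_k\in C$ and $\alpha=\max_i\abs{c_i}$ (with $\alpha=0$ for $k=0$),
then the concatenation $x_0(c_1x_1)\cdots(c_kx_k)$ belongs
\begin{itemize}
\item to $R_\alpha$, if $\alpha<1$;
\item to $R_s$ for every $s\in\{1,1+1/n,\dots,2\}$, if $\alpha=1$.
\end{itemize}
The words $x_1,x_2,\dots$, in their positions in $x_0x_1x_2\cdots$, then form a
normalized block sequence. Every unit vector in its span is within $1/n$ of an
element of $R_2$, which proves the theorem.

Suppose that $x_1,\dots,x_k$ have been chosen. There are finitely many
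requirements on $x_{k+1}$. Each has the form $w(cx_{k+1})\in R_{s'}$, where
$w=x_0(c_1x_1)\cdots(c_kx_k)$ and $c\in C$. With $\alpha$ as above, put
$s=\alpha$ if $\alpha<1$, and $s=\min(s',2-\abs c)$ if $\alpha=1$. Then $s\le s'$
and $w\in R_s$. Define
\[
\beta(r)=\begin{cases}\abs c\,r,&0\le r\le1,\\ 2-\abs c\,(2-r),&1<r\le2,\end{cases}
\]
and let $\kappa(r)$ be the point of $[s,s']$ nearest to $\beta(r)$. Then $\kappa$
is nondecreasing, $\kappa(0)=s$ and $\kappa(2)=s'$. If $s>1$ then
$h(s)\ge\abs c$, and if $s'<1$ then $h(s')\ge\abs c$. It follows that
\begin{equation}\label{e:clock}
\abs c\,h(r)=h(\beta(r))\le h(\kappa(r)).
\end{equation}
If $s<s'$, then $c\ne0$, and one of $s'=\abs c$, $\abs c=1$, $s=2-\abs c$ holds.
In each case the range of $\beta$ contains $(s,s']$.

Build $x_{k+1}$ by a run with clock $r$, in which the letter $1$ is written at
time $1$. For each requirement, at the same time continue a separate copy of a
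run witnessing $w\in R_s$, with clock $\kappa(r)$. Every letter appended to
$x_{k+1}$ is multiplied by $c$ and appended in that copy, which is allowed
by~\eqref{e:clock}. When the team in the copy has a move $v$ due at a time
$\beta(r)\in(s,s']$, append $v/c$ to $x_{k+1}$ at time $r$. This is allowed by
the equality in~\eqref{e:clock}, and it writes $v$ in the copy. At time $r=2$ all
the requirements are met.
\qed

We have not characterized the Polish groups that have a Borel invariant mean.
Lemma~\ref{l:transfer} gives a sufficient condition and
Theorem~\ref{th:unitary} a necessary one. We also do not know whether a Polish
group with an invariant mean in $\CBP(\LUC(G)^\ast)$ must have a Borel one.

Our results concern separable groups, whose topological centres are known. They
do not bear on the question whether every topological group is precompact or
ambitable~\cite{Pachl09,Pachl26}.


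\end{document}
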